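\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\db}{\bar\partial}
\newcommand{\bH}{{\bf H}}

\begin{document}

\title{The $\db$-equation on noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inhomogeneous Cauchy--Riemann equation of free analysis, with estimates in the supremum norm. Let $\Omega$ be a bounded free open set of matrix tuples which is closed under restriction to invariant subspaces, or under compression to co-invariant subspaces. We prove that every bounded $\db$-closed free $(0,1)$-form $\omega$ on $\Omega$ satisfies
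$$
\omega=\db u,\qquad \|u\|_\infty\leq R\,\|\omega\|_\infty,
$$
for a smooth free function $u$, where $R$ is at most the radius of $\Omega$. The constant is sharp. It does not depend on the number of variables or on the size of the matrices, and neither pseudoconvexity nor boundary regularity is assumed. We obtain a weighted version of H\"ormander type, which allows an arbitrary integrable connection, and a corresponding theorem in every degree for forms with bounded derivatives. The results apply to all of Popescu's polynomial regular domains ${\bf D}_q^m$. There we solve the $\partial\db$-equation, and show that a bounded smooth free function lies within twice the norm of its Levi form of the symbol of a weighted multi-Toeplitz operator. We also prove a corona theorem and a Nehari theorem for these domains, with exact constants.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the theory of several complex variables rests on the equation $\db u=\omega$. H\"ormander \cite{Ho} solved it in $L^2$ on every bounded pseudoconvex domain, with an arbitrary plurisubharmonic weight and with a constant depending only on the diameter. Questions about bounded functions call for estimates in the supremum norm. These hold on strictly pseudoconvex domains, by work of Henkin \cite{He} and of Grauert and Lieb \cite{GL}, with constants that depend on the boundary. They fail on some smoothly bounded pseudoconvex domains, as shown by Sibony \cite{Si} and Berndtsson \cite{Be}.

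Let $q=\sum_\alpha a_\alpha Z_\alpha$ be a polynomial in noncommuting indeterminates $Z_1,\ldots,Z_n$ with nonnegative coefficients, no constant term, and strictly positive linear coefficients. For an operator tuple $X$, put $\Phi_{q,X}(Y):=\sum_\alpha a_\alpha X_\alpha YX_\alpha^*$. The {\it regular domain} ${\bf D}_q^m$ of Popescu \cite{Po1}, \cite{Po2} is defined by the inequalities
$$
(id-\Phi_{q,X})^j(I)\geq 0,\qquad 1\leq j\leq m.
$$
In \cite{Po3}, Popescu introduced the weighted multi-Toeplitz operators of ${\bf D}_q^m$, identified their symbols with the bounded free pluriharmonic functions, and represented free holomorphic functions by a Cauchy transform. That theory treats the homogeneous equations $\db F=0$ and $\partial\db G=0$, by means of power series. Our purpose is to solve the inhomogeneous equations.

We work on open sets $\Omega$ of $n$-tuples of matrices of all sizes, closed under direct sums and unitary equivalence. A {\it free form} is a smooth matrix-valued differential form on $\Omega$ which respects these two operations. We call $\Omega$ {\it hereditary} if it is closed under restriction to invariant subspaces, and {\it co-hereditary} if it is closed under compression to co-invariant subspaces. The following cases are included.
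\begin{enumerate}
\item[(i)] The matrix tuples which satisfy the inequalities of ${\bf D}_q^m$ strictly form a co-hereditary set, for all $q$, $m$, and $n$.
\item[(ii)] The free polynomial polyhedra of Agler and McCarthy \cite{AM} and the open matrix convex sets have both properties.
\item[(iii)] Every bounded open subset of $\CC^n$, pseudoconvex or not, is the first level of a bounded hereditary set.
\end{enumerate}

Our main result is the following. Let $\Omega$ be hereditary and contained in a ball of radius $R$. Let $w\geq 0$ be an admissible weight, for example a constant or, in case (ii), any continuous free plurisubharmonic function. {\it Then every free $(0,1)$-form $\omega$ with $\db\omega=0$ and $|\omega|^2\leq w$ admits a smooth free function $u$ such that}
$$
\db u=\omega,\qquad |u|^2\leq R^2w.
$$
Thus, for free forms, an estimate as general as H\"ormander's holds pointwise. The constant is sharp, and it is unchanged if $\db$ is replaced by any integrable connection $\db+A\wedge$. For $(0,k)$-forms with $k\geq2$ we obtain the same conclusion with $R^2+\epsilon$ in place of $R^2$. There we assume that the derivatives of $\omega$ are bounded relative to $w$, but their bounds do not enter the estimate. Co-hereditary sets are treated by transposition. There is no conflict with \cite{Si} and \cite{Be}, since our hypotheses concern matrices of all sizes at once.

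As far as we know, the inhomogeneous $\db$-equation has not been solved before in free analysis, even on the ball. The homogeneous Cauchy--Riemann equations were studied by ter Horst and Klem \cite{HK}, and free plurisubharmonic functions by Greene, Helton, and Vinnikov \cite{GHV} and by Pascoe \cite{Pa}. The closest existence theorems are the free Poincar\'e lemmas of Mai and Speicher \cite{MS}, Augat \cite{Au}, and Kaliuzhnyi-Verbovetskyi, Stevenson, and Vinnikov \cite{KSV}, and Pascoe's theorem on pluriharmonic conjugates \cite{Pa}. The closest estimate is Voiculescu's free Poincar\'e inequality (see \cite{Da}). In those results the full differential is prescribed, and the solution is essentially unique. For $\db$ one has to select a bounded solution modulo all holomorphic functions. We do this by passing to cyclic subspaces of direct sums, an idea which comes from Arveson's distance formula \cite{Ar}.

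In Section 1, we define free forms and derive the identity on which the paper rests. It is Cartan's formula for the action of the unitary group by conjugation. For a matrix which commutes with the base point, the complexified formula involves only $\db$.

In Section 2, we extend the Cauchy transform of \cite{Po3} to a Cauchy--Pompeiu formula in all degrees. The universal model is replaced by a finite-dimensional point of $\Omega$, adapted to a given vector. A convexity argument then provides estimates for all vectors at once.

Sections 3 and 4 contain the main results, Theorem \ref{main1} for $(0,1)$-forms and Theorem \ref{main2} for higher degrees. As a first consequence, we obtain a free version of the Koszul--Malgrange theorem \cite{KM} with bounds.

In Section 5, we solve $\partial\db u=\theta$ in the supremum norm and estimate the distance from a smooth free function to the weighted multi-Toeplitz operators. In Section 6, we prove corona and Nehari theorems for ${\bf D}_q^m$.

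\section{Free open sets, free forms, and Cartan's identity}

In this section, we set up the differential calculus. Throughout, $n$ is finite and $M_N$ denotes the $N\times N$ matrices.

Fix an operator space structure on $\CC^n$, that is, norms on the spaces $M_N^n$ such that $\|aXb\|\leq\|a\|\|X\|\|b\|$ and $\|X\oplus Y\|=\max\{\|X\|,\|Y\|\}$. Products of matrices with tuples are taken coordinatewise. A {\it free open set} is a union $\Omega=\coprod_{N\geq1}\Omega_N$ of open sets $\Omega_N\subset M_N^n$ which is closed under direct sums and unitary conjugation. By choosing orthonormal bases, we may speak of points of $\Omega$ acting on any nonzero finite-dimensional Hilbert space. Continuity, smoothness, and local boundedness refer to each level $\Omega_N$ separately.

\begin{definition}
A free open set $\Omega$ is hereditary if $X|_\cM\in\Omega$ whenever $X\in\Omega$ and $\cM\neq\{0\}$ is invariant under $X_1,\ldots,X_n$. It is co-hereditary if $P_\cM X|_\cM\in\Omega$ whenever $X\in\Omega$ and $\cM\neq\{0\}$ is invariant under $X_1^*,\ldots,X_n^*$. We set
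$$
R=R(\Omega):=\sup\{\|P_\cM X(I-P_\cM)\|:\ X\in\Omega,\ \cM\text{ invariant under }X\}.
$$
\end{definition}

Note that $R\leq\sup_{X\in\Omega}\|X-cI\|$ for every $c\in\CC^n$.

Our main example is the set $\Omega_q^m$ of all matrix tuples $X$ such that $(id-\Phi_{q,X})^j(I)$ is positive definite for $1\leq j\leq m$. If $J$ is the inclusion of a co-invariant subspace and $Y:=J^*XJ$, then $J^*\Phi_{q,X}(B)J=\Phi_{q,Y}(J^*BJ)$. Hence $\Omega_q^m$ is co-hereditary. On this set we always use the norm
$$
\|X\|:=\Big\|\sum_{i=1}^n a_iX_iX_i^*\Big\|^{1/2},
$$
where $a_i$ is the coefficient of $Z_i$ in $q$. Then $\|X\|<1$ on $\Omega_q^m$, and so $R\leq1$.

A polyhedron $\{X:\|p(X)\|<1\}$, where $p$ is a matrix of free polynomials, is both hereditary and co-hereditary. So is an open matrix convex set. If $U\subset\CC^n$ is bounded and open, then the tuples in a large ball all of whose joint eigenvalues lie in $U$ form a hereditary free open set with first level $U$.

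We allow coefficients in the $r\times s$ matrices $M_{r\times s}$, and write $S$ for $I\otimes S$.

\begin{definition}
A free $(0,k)$-form on $\Omega$ assigns smoothly to each $X\in\Omega_N$ an alternating map $\omega(X):(M_N^n)^k\to M_{r\times s}\otimes M_N$, conjugate linear in each variable, such that
\begin{equation}\label{free}
\begin{split}
\omega(UXU^*)[U\bH U^*]&=U\omega(X)[\bH]U^*,\qquad U\text{ unitary},\\
\omega(X\oplus X')[\bH\oplus\bH']&=\omega(X)[\bH]\oplus\omega(X')[\bH'].
\end{split}
\end{equation}
Here $\bH=(H_1,\ldots,H_k)$ is a list of directions. When $k=0$, we speak of a smooth free function.
\end{definition}

Polynomials in $X$ and $X^*$ are smooth free functions. So are their inverses, where these exist, and smooth functions of the self-adjoint ones. Let $D_H$ and $\bar D_H$ denote $\partial/\partial t$ and $\partial/\partial\bar t$ at $t=0$ along the line $X+tH$. Given a free $(0,1)$-form $A$ with coefficients in $M_r$, define
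$$
(\db_A\omega)[H_0,\ldots,H_k]:=\sum_{j=0}^k(-1)^j\big(\bar D_{H_j}+A[H_j]\big)\,\omega[H_0,\ldots,\widehat{H_j},\ldots,H_k].
$$
This is again a free form. For $A=0$ we get the usual operator $\db$ on each level, and in general $\db_A=\db+A\wedge$. We call $A$ {\it integrable} if $\db_AA=\db A+A\wedge A=0$. A smooth free function $F$ is {\it free holomorphic} if $\db F=0$.

For $S\in M_N$ and $k\geq1$, define a form of degree $k-1$ on $\Omega_N$ by
$$
(\iota_S\omega)(X)[H_2,\ldots,H_k]:=\omega(X)[XS^*-S^*X,H_2,\ldots,H_k].
$$
It depends {\it complex linearly} on $S$. On functions, $\iota_S:=0$.

\begin{lemma}\label{cartan}
Let $\omega$ be a free $(0,k)$-form, $k\geq0$. At every $X\in\Omega_N$ such that $SX=XS$,
\begin{equation}\label{star}
\iota_S\db_A\omega+\db_A\iota_S\omega=(S+\iota_SA)\,\omega-\omega S.
\end{equation}
\end{lemma}

\begin{proof}
First let $X$ be arbitrary and let $S^*=-S$. Then $V:=[S,X]$ equals $XS^*-S^*X$. Differentiating the first relation in \eqref{free} along $U=e^{tS}$, $t$ real, we get
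$$
[S,\omega[\bH]]=D_V\omega[\bH]+\bar D_V\omega[\bH]+\sum_{j=1}^k\omega[H_1,\ldots,[S,H_j],\ldots,H_k].
$$
On the other hand,
\begin{equation*}
\begin{split}
(\iota_S\db\omega)[\bH]&=\bar D_V\omega[\bH]+\sum_{j=1}^k(-1)^j(\bar D_{H_j}\omega)[V,\ldots,\widehat{H_j},\ldots],\\
(\db\iota_S\omega)[\bH]&=\sum_{j=1}^k(-1)^{j-1}(\bar D_{H_j}\omega)[V,\ldots,\widehat{H_j},\ldots]+\sum_{j=1}^k\omega[H_1,\ldots,[S,H_j],\ldots,H_k],
\end{split}
\end{equation*}
where the last sum comes from the dependence of $V$ on $X$. Therefore
$$
[S,\omega]=D_{[S,X]}\omega+\iota_S\db\omega+\db\iota_S\omega.
$$
Both sides are complex linear in $S$, so this holds for every $S\in M_N$. If $SX=XS$, the first term on the right vanishes. Adding the identity $\iota_S(A\wedge\omega)+A\wedge\iota_S\omega=(\iota_SA)\omega$, we obtain \eqref{star}.
\end{proof}

Let $Y,T\in\Omega$ act on $\cH$ and $\cK$, respectively. For $S:\cK\to\cH$, put $\widehat S:=\left(\begin{smallmatrix}0&S\\0&0\end{smallmatrix}\right)$ on $\cH\oplus\cK$. At the point $Y\oplus T$, the direction inserted by $\iota_{\widehat S}$ is
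\begin{equation}\label{V}
V=\begin{pmatrix}0&0\\TS^*-S^*Y&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{corner}
Let $\omega$ be a free $(0,k)$-form, $k\geq1$, and let $\bH$ be a list of $k-1$ directions at $Y$. Then
$$
(\iota_{\widehat S}\,\omega)(Y\oplus T)[\bH\oplus0]=\begin{pmatrix}0&B_\omega(Y,T;S)[\bH]\\0&0\end{pmatrix}
$$
for an operator $B_\omega(Y,T;S)[\bH]$ which is linear in $S$. If $Y=\bigoplus_iY^i$ with $Y^i\in\Omega$, $\bH=\bigoplus_i\bH^i$, and $S$ is the column with entries $S_i$, then $B_\omega(Y,T;S)[\bH]$ is the column with entries $B_\omega(Y^i,T;S_i)[\bH^i]$.
\end{lemma}

\begin{proof}
Conjugation by $zI\oplus I$, $|z|=1$, fixes $Y\oplus T$ and $\bH\oplus0$, and multiplies $V$ by $\bar z$. By \eqref{free}, it multiplies the matrix in question by $z$. Hence only the upper right corner can be nonzero.

For the second assertion, we may assume by linearity that only one $S_i$ is nonzero. Then the point and all the directions are block diagonal with respect to the decomposition into $Y^i\oplus T$ and the remaining summands, and $V$ vanishes on the latter. Now apply \eqref{free}.
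\end{proof}

If $F$ is free holomorphic and $YS=ST$, then \eqref{star}, applied to $\widehat S$, gives $F(Y)S=SF(T)$. Thus our free holomorphic functions are the usual holomorphic noncommutative functions of \cite{KV}.

\begin{definition}
An admissible weight on a hereditary set $\Omega$ is a continuous positive semidefinite function $w$, with coefficients in $M_s$, which satisfies \eqref{free} and
\begin{equation}\label{weight}
\langle w(X|_\cM)\xi,\xi\rangle\leq\langle w(X)\xi,\xi\rangle,\qquad \xi\in\CC^s\otimes\cM,
\end{equation}
for every nonzero invariant subspace $\cM$ of every $X\in\Omega$.
\end{definition}

We write $|\omega|^2\leq w$ if $\omega(X)[\bH]^*\omega(X)[\bH]\leq w(X)$ for all $X\in\Omega$ and all lists $\bH$ of directions of norm at most $1$. The number $\|\omega\|_\infty$ is the least $C\geq0$ such that $|\omega|^2\leq C^2I$.

If $F_1,F_2,F_3$ are free holomorphic and $w:=F_1^*F_1+F_2F_2^*+F_3+F_3^*\geq0$, then $w$ is admissible, because $F_i(X|_\cM)=F_i(X)|_\cM$. On a polyhedron or an open matrix convex set, every continuous $w\geq0$ satisfying \eqref{free} is admissible if it is plurisubharmonic, in the sense that all the functions $\langle w(\cdot)\xi,\xi\rangle$ are. Indeed, let $X_z$ be obtained from $X$ by multiplying the corner $P_\cM X(I-P_\cM)$ by $z$. Then $X_z\in\Omega$ for $|z|\leq1$. For $\xi\in\CC^s\otimes\cM$, the function $\langle w(X_z)\xi,\xi\rangle$ is subharmonic and radial, so its value at $0$ is at most its value at $1$.

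Finally, the transposition $X\mapsto X^t$, together with $\omega^t(X)[\bH]:=\omega(X^t)[\bH^t]^t$, exchanges hereditary and co-hereditary sets. It commutes with $\db$, reverses products, and preserves $R$ if the norm is transposed too. Every result below for hereditary sets therefore has a counterpart for co-hereditary sets. In it, $\omega^*\omega$ is replaced by $\omega\omega^*$, and restrictions are replaced by compressions. The unweighted statements about $\db$ are identical in the two cases.

\section{Noncommutative Cauchy--Pompeiu formulas}

We now construct homotopy operators for $\db_A$. Each of them is valid on a prescribed finite set and satisfies the required estimate at a prescribed vector. Let $\cP^s$ be the space of $1\times s$ rows of free polynomials.

\begin{definition}
A Cauchy datum on $\Omega$ consists of a point $T\in\Omega$ acting on a space $\cK$, a vector $\tau\in\CC^s\otimes\cK$, and a linear map $\lambda:\cK\to\cP^s$. For $Y\in\Omega$ acting on $\cH$ and $\zeta\in\CC^s\otimes\cH$, define $S_\zeta(Y):\cK\to\cH$ by
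$$
S_\zeta(Y)x:=\lambda(x)(Y)\zeta.
$$
The datum is reproducing at $Y$ if $S_\zeta(Y)T=YS_\zeta(Y)$ and $S_\zeta(Y)\tau=\zeta$ for all $\zeta$.
\end{definition}

For a smooth free function $u$ and a free $(0,k)$-form $\omega$, $k\geq1$, set
\begin{equation}\label{Ch}
(\cC u)(Y)\zeta:=S_\zeta(Y)u(T)\tau,\qquad (h\omega)(Y)[\bH]\zeta:=-B_\omega(Y,T;S_\zeta(Y))[\bH]\tau.
\end{equation}
The function $\cC u$ is a matrix of free polynomials. The operator $S_\zeta(Y)$ is polynomial in $Y$ and linear in $\zeta$. Moreover, $S_{U\zeta}(UYU^*)=US_\zeta(Y)$, and $S_{\oplus\zeta_i}(\bigoplus Y^i)$ is the column of the operators $S_{\zeta_i}(Y^i)$. By Lemma \ref{corner}, $h\omega$ is therefore a free $(0,k-1)$-form on all of $\Omega$.

The model for this definition is \cite[Section 5]{Po3}. If one takes for $T$ the universal model $W$ of ${\bf D}_q^m$, for $\tau$ the vacuum vector, and for $\lambda$ the identification of the Fock space with a space of power series, then $\cC u$ is the Cauchy transform of $u(W)$.

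\begin{theorem}\label{CP}
Let a Cauchy datum be reproducing at $Y$. Then, at the point $Y$,
$$
u=\cC u+h\db u\qquad\text{and}\qquad \omega=\db_Ah\omega+h\db_A\omega,
$$
for every smooth free function $u$, every free $(0,k)$-form $\omega$ with $k\geq1$, and every $A$.
\end{theorem}

\begin{proof}
Put $S:=S_\zeta(Y)$. Since $\widehat S$ commutes with $Y\oplus T$, we may use \eqref{star} at that point. We evaluate it on the directions $\bH\oplus0$ and apply it to the vector $0\oplus\tau$.

For the function $u$ and $A=0$, the result is $-(h\db u)(Y)\zeta=Su(T)\tau-u(Y)\zeta$. This is the first formula.

If $k\geq1$, then $\omega(Y\oplus T)[\bH\oplus0]=\omega(Y)[\bH]\oplus0$ annihilates $0\oplus\tau$. So the right-hand side of \eqref{star} gives $-\omega(Y)[\bH]\zeta$. The first term on the left gives $-(h\db_A\omega)(Y)[\bH]\zeta$. The second gives
$$
\sum_{j=1}^k(-1)^{j-1}\big(\bar D_{H_j}+A(Y)[H_j]\big)B_\omega(Y,T;S)[H_1,\ldots,\widehat{H_j},\ldots,H_k]\tau,
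$$
where the derivatives are taken in $Y$ with $S$ fixed. Since $S_\zeta(Y)$ is holomorphic in $Y$ and $B_\omega$ is complex linear in $S$, this expression is unchanged if $S=S_\zeta(Y)$ is allowed to vary. Hence it equals $-(\db_Ah\omega)(Y)[\bH]\zeta$.
\end{proof}

The next result is the place where heredity is used.

\begin{proposition}\label{datum}
Let $\Omega$ be bounded and hereditary, and let $w$ be an admissible weight. Let $\Sigma\subset\Omega$ be finite, let $X\in\Omega$ act on $\cH$, let $\xi\in\CC^s\otimes\cH$, and let $\delta>0$. Then there is a Cauchy datum, reproducing at each point of $\Sigma$, such that
\begin{enumerate}
\item[(i)] $E:=\langle w(T)\tau,\tau\rangle\leq\langle w(X)\xi,\xi\rangle+\delta$;
\item[(ii)] $\|S_\xi(X)\|\leq1$;
\item[(iii)] $\|(h\omega)(X)[\bH]\xi\|^2\leq R^2E$ whenever $|\omega|^2\leq w$ and the directions in $\bH$ have norm at most $1$.
\end{enumerate}
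\end{proposition}

\begin{proof}
Consider all pairs $(Y,\zeta)$, where $Y\in\Sigma\cup\{X\}$ and $\zeta$ runs through a basis of the corresponding space $\CC^s\otimes\cH_Y$. Let $(X',\xi')$ be their direct sum. For $\epsilon>0$, put
$$
\widetilde X:=X\oplus X',\qquad \tau:=\xi\oplus\epsilon\xi',\qquad \pi(p):=p(\widetilde X)\tau,\quad p\in\cP^s.
$$
The range $\cK$ of $\pi$ is a nonzero invariant subspace for $\widetilde X$, and $\tau\in\CC^s\otimes\cK$. Let $T:=\widetilde X|_\cK\in\Omega$, and let $\lambda$ be a linear right inverse of $\pi$.

If $\pi(p)=0$, then $p(Y)=0$ for all $Y\in\Sigma\cup\{X\}$. For these $Y$ we thus have
$$
S_\zeta(Y)\pi(p)=p(Y)\zeta,\qquad p\in\cP^s.
$$
Replacing $p$ by $Z_ip$ gives $S_\zeta(Y)T_i=Y_iS_\zeta(Y)$. Taking for $p$ the constant coordinate rows gives $S_\zeta(Y)\tau=\zeta$. So the datum is reproducing on $\Sigma$. By \eqref{weight},
$$
E\leq\langle w(X)\xi,\xi\rangle+\epsilon^2\langle w(X')\xi',\xi'\rangle,
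$$
which proves (i) for small $\epsilon$.

Let $J$ be the inclusion of $\cK$ and let $Q$ be the coordinate projection onto $\cH$. Then $S:=S_\xi(X)=QJ$, which proves (ii). Moreover,
$$
TS^*-S^*X=(TJ^*-J^*\widetilde X)Q^*=-J^*\widetilde X(I-P_\cK)Q^*.
$$
Hence the direction $V$ in \eqref{V} has norm at most $R$, and
$$
\|(h\omega)(X)[\bH]\xi\|^2=\|\omega(X\oplus T)[V,\bH\oplus0](0\oplus\tau)\|^2\leq R^2\langle w(T)\tau,\tau\rangle.
$$
This proves (iii).
\end{proof}

To pass from one vector to all vectors we use the following form of the convex alternative of Fan, Glicksberg, and Hoffman \cite{FGH}.

\begin{lemma}\label{convex}
For each finite $\Sigma\subset\Omega$, let $\cV_\Sigma$ be a convex set of free $(0,k)$-forms. Let $\{\varphi_\gamma\}$ be a family of real convex functions on the space of these forms. Assume that every finite convex combination of the $\varphi_\gamma$ has infimum at most $0$ on every $\cV_\Sigma$. Then there is a net $\eta_\nu\in\cV_{\Sigma_\nu}$ such that each point of $\Omega$ is eventually in $\Sigma_\nu$, and $\limsup_\nu\varphi_\gamma(\eta_\nu)\leq0$ for each $\gamma$.
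\end{lemma}

\begin{proof}
Fix $\Sigma$, finitely many functions $\varphi_1,\ldots,\varphi_l$ from the family, and $\epsilon>0$. Consider the convex sets
$$
\{y\in{\mathbb R}^l:\ \text{for some }\eta\in\cV_\Sigma,\ y_i\geq\varphi_i(\eta)\text{ for all }i\}\quad\text{and}\quad(-\infty,\epsilon)^l.
$$
If they were disjoint, a separating hyperplane would give a probability vector $(p_i)$ with $\sum p_i\varphi_i\geq\epsilon$ on $\cV_\Sigma$, contrary to the hypothesis. So some $\eta\in\cV_\Sigma$ has $\varphi_i(\eta)<\epsilon$ for all $i$. These forms, indexed by the choices just made, are the required net.
\end{proof}

\begin{corollary}\label{select}
Let $w\geq0$ be a continuous function satisfying \eqref{free}. For each finite $\Sigma\subset\Omega$, let $\cV_\Sigma$ be a convex set of smooth free functions such that
$$
\inf_{v\in\cV_\Sigma}\|v(X)\xi\|^2\leq\langle w(X)\xi,\xi\rangle\qquad\text{for all }X\in\Omega\text{ and all }\xi.
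$$
Then there is a net $v_\nu\in\cV_{\Sigma_\nu}$, with each point eventually in $\Sigma_\nu$, which converges pointwise to a function $u$ satisfying \eqref{free} and $u^*u\leq w$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{convex} to the functions $\varphi_{X,\xi}(v):=\|v(X)\xi\|^2-\langle w(X)\xi,\xi\rangle$. This is possible because $\sum p_i\varphi_{X^i,\xi_i}=\varphi_{X,\xi}$ for $X=\bigoplus X^i$ and $\xi=\bigoplus\sqrt{p_i}\,\xi_i$. The resulting net is eventually bounded at each point, so a universal subnet converges pointwise.
\end{proof}

\section{The $\db$-equation for free $(0,1)$-forms}

The limit in Corollary \ref{select} is locally bounded, but it need not be continuous in general. We first show that, in the situation of interest, it is automatically smooth. The proof is an inhomogeneous version of the familiar $2\times2$ block argument which shows that locally bounded noncommutative functions are holomorphic (see \cite[Chapter 7]{KV}).

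\begin{proposition}\label{regular}
Let $A$ and $\omega$ be free $(0,1)$-forms on a free open set $\Omega$, with $A$ integrable and $\db_A\omega=0$. Let $u$ be a locally bounded function which satisfies \eqref{free}. Assume that
\begin{equation}\label{weak}
(S+\iota_SA(X))u(X)-u(X)S=\iota_S\omega(X)\qquad\text{whenever }X\in\Omega\text{ and }SX=XS.
\end{equation}
Then $u$ is smooth and $\db_Au=\omega$.
\end{proposition}

\begin{proof}
Fix $X^0\in\Omega_N$. For $X$ near $X^0$, small $H\in M_N^n$, and small $t\in\CC$, put
$$
Y_t:=X+tH,\qquad L_t:=\begin{pmatrix}X&H\\0&Y_t\end{pmatrix},\qquad\sigma_t:=\begin{pmatrix}I\\tI\end{pmatrix}.
$$
The points $Y_t$ and $L_t$ stay in compact subsets of $\Omega_N$ and $\Omega_{2N}$. We have $L_t\sigma_t=\sigma_tY_t$ and $L_t\sigma_0=\sigma_0X$. Define
\begin{align*}
c_1(t)&:=B_\omega(L_t,Y_t;\sigma_t),& a_1(t)&:=\sigma_t+B_A(L_t,Y_t;\sigma_t),\\
c_0(t)&:=B_\omega(L_t,X;\sigma_0),& a_0(t)&:=\sigma_0+B_A(L_t,X;\sigma_0).
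\end{align*}
These are smooth functions of $(X,H,t)$, and $c_1(0)=c_0(0)$, $a_1(0)=a_0(0)=:a$. When $H=0$ and $t=0$, the direction \eqref{V} vanishes, so $a=\sigma_0$. After shrinking the neighborhoods, we may therefore assume that $a_1(t)$ is bounded below by $1/2$.

The upper right corners of \eqref{weak} at $L_t\oplus Y_t$ and at $L_t\oplus X$ read
$$
a_1(t)u(Y_t)-u(L_t)\sigma_t=c_1(t),\qquad a_0(t)u(X)-u(L_t)\sigma_0=c_0(t).
$$
Subtracting, we obtain
\begin{equation}\label{diff}
a_1(t)u(Y_t)-c_1(t)-a_0(t)u(X)+c_0(t)=t\,u(L_t)\begin{pmatrix}0\\I\end{pmatrix}.
\end{equation}
Since $u$ is locally bounded, this gives $\|u(X+tH)-u(X)\|\leq C|t|$, uniformly in $X$ and $H$. Thus $u$ is locally Lipschitz on every level. In particular $u(L_t)\to u(L_0)$, so the right-hand side of \eqref{diff} is complex differentiable at $t=0$. As $a$ is injective, it follows from \eqref{diff} that $t\mapsto u(Y_t)$ is real differentiable at $0$.

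Put $\cD:=\partial/\partial\bar t+A(L_t)[0\oplus H]$ and $\omega':=\omega(L_0)[0\oplus H]$. Apply \eqref{star} to $\omega$ along the complex lines $L_t\oplus Y_t$ and $L_t\oplus X$. Since $\db_A\omega=0$ and $\sigma_t$ is holomorphic in $t$, the upper right corners at $t=0$ are
$$
\cD c_1=a\,\omega(X)[H]-\omega'\sigma_0,\qquad \cD c_0=-\omega'\sigma_0.
$$
Since $\db_AA=0$, the same formulas hold with $A$ in place of $\omega$. They say that
$$
\cD a_1=a\,A(X)[H],\qquad \cD a_0=0.
$$
Applying $\cD$ to \eqref{diff} at $t=0$, we find
$$
a\,\big(\bar D_Hu(X)+A(X)[H]u(X)-\omega(X)[H]\big)=0.
$$
Hence $\db u=\omega-Au$ at every point. This also holds in the sense of distributions, because $u$ is locally Lipschitz. If $u$ belongs locally to the Sobolev space $H^j$, the equation shows that $\Delta u$ belongs locally to $H^{j-1}$, and so $u$ belongs locally to $H^{j+1}$. Therefore $u$ is smooth.
\end{proof}

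Taking $A=\omega=0$, we see in particular that a locally bounded pointwise limit of free polynomials is free holomorphic. We can now prove the first main result.

\begin{theorem}\label{main1}
Let $\Omega$ be a bounded hereditary free open set, let $w$ be an admissible weight, and let $A$ be an integrable free $(0,1)$-form. If $\omega$ is a free $(0,1)$-form such that
$$
\db_A\omega=0\qquad\text{and}\qquad|\omega|^2\leq w,
$$
then there is a smooth free function $u$ on $\Omega$ such that
$$
\db u+Au=\omega\qquad\text{and}\qquad u^*u\leq R(\Omega)^2\,w.
$$
\end{theorem}

\begin{proof}
Let $\cV_\Sigma$ be the set of smooth free functions $v$ such that $\db_Av=\omega$ at the points of $\Sigma$. It is convex. Given $X$, $\xi$, and $\delta>0$, take the Cauchy datum of Proposition \ref{datum}. Then $h\omega\in\cV_\Sigma$ by Theorem \ref{CP}, and
$$
\|(h\omega)(X)\xi\|^2\leq R^2\big(\langle w(X)\xi,\xi\rangle+\delta\big).
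$$
Corollary \ref{select} gives a pointwise limit $u=\lim v_\nu$ with $u^*u\leq R^2w$. By \eqref{star} with $k=0$, the function $v_\nu$ satisfies \eqref{weak} at each point of $\Sigma_\nu$. This relation contains no derivatives of $v_\nu$, so it passes to the limit. Now apply Proposition \ref{regular}.
\end{proof}

\begin{corollary}\label{sup}
Let $\Omega$ be a bounded free open set which is hereditary or co-hereditary. Every bounded $\db$-closed free $(0,1)$-form $\omega$ equals $\db u$ for a smooth free function $u$ with
$$
\|u\|_\infty\leq R(\Omega)\|\omega\|_\infty.
$$
In particular, $\|u\|_\infty\leq\|\omega\|_\infty$ can be achieved on $\Omega_q^m$, for all $q$, $m$, and $n$.
\end{corollary}

The constant is attained on the open unit ball of every operator space structure, where $R\leq1$. Indeed, choose $c\in\CC^n$ and a linear functional $\ell$ with $\|c\|=\|\ell\|=\ell(c)=1$. Put $\omega(X)[H]:=\ell(H)^*$. Then $\db\omega=0$ and $\|\omega\|_\infty=1$. Any solution has the form $u(zc)=\bar z+f(z)$ for $|z|<1$, with $f$ holomorphic, and so $\|u\|_\infty\geq1$.

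Since the estimate in Theorem \ref{main1} does not depend on $A$, it also solves a nonlinear problem.

\begin{corollary}
Let $\Omega$ be bounded and hereditary. If $A$ is an integrable free $(0,1)$-form with $R\|A\|_\infty<1$, then $A=-(\db g)g^{-1}$ for a smooth free function $g$ with $\|g-I\|_\infty\leq R\|A\|_\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main1} with $\omega=A$, and put $g:=I-u$. Then $g$ is invertible and $\db_Ag=A-A=0$.
\end{proof}

\section{The $\db$-equation in higher degrees}

For $k\geq2$, solutions of $\db\eta=\omega$ are not automatically smooth. We therefore add bounds on divided differences of all orders to the family of convex conditions. Write $\nabla_K^j$ for $d^j/dt^j$ at $t=0$ along the real line $X+tK$.

\begin{theorem}\label{main2}
Let $\Omega$ be a bounded hereditary free open set, let $w$ be an admissible weight, and let $A$ be a free $(0,1)$-form. Let $\omega$ be a free $(0,k)$-form, $k\geq1$, such that $\db_A\omega=0$ and $|\omega|^2\leq w$. Assume that for each $j\geq1$ there is a constant $C_j$ such that
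$$
\|\nabla_K^j\omega(X)[\bH]\xi\|^2\leq C_j^2\langle w(X)\xi,\xi\rangle
$$
for all $X$ and $\xi$, whenever $K$ and the directions in $\bH$ have norm at most $1$. Then, for each $\epsilon>0$, there is a smooth free $(0,k-1)$-form $\eta$ on $\Omega$ such that
$$
\db_A\eta=\omega\qquad\text{and}\qquad|\eta|^2\leq\big(R(\Omega)^2+\epsilon\big)w.
$$
\end{theorem}

We use three classical formulas for the divided differences $f[t_0,\ldots,t_j]$, in which the real nodes may be repeated (see \cite{dB}).
\begin{enumerate}
\item[(a)] (Leibniz) For any bilinear product, $(fg)[t_0,\ldots,t_j]=\sum_{l=0}^jf[t_0,\ldots,t_l]\,g[t_l,\ldots,t_j]$.
\item[(b)] (Hermite--Genocchi) $l!\,f[t_0,\ldots,t_l]$ is the mean of $f^{(l)}(\theta_0t_0+\cdots+\theta_lt_l)$ over the simplex of probability vectors $\theta$.
\item[(c)] (Opitz) Let $\Gamma\in M_{j+1}$ have diagonal $t_0,\ldots,t_j$, ones on the superdiagonal, and zeros elsewhere. For a polynomial $f$, the last column of $f(\Gamma)$ has the entries $f[t_l,\ldots,t_j]$, $0\leq l\leq j$.
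\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main2}]
All directions $K$ and $\bH$ below have norm at most $1$. Let $\rho:=\sup_\Omega\|X\|$.

{\it Step 1. Derivatives of $B_\omega$.} Let $T\in\Omega$, let $\tau$ be a vector, and put $E:=\langle w(T)\tau,\tau\rangle$. With $S$ fixed, the direction \eqref{V} at the point $(Y+tK)\oplus T$ is $V+tV'$, where $\|V\|\leq2\rho\|S\|$ and $\|V'\|\leq\|S\|$. Hence, differentiating in $Y$,
$$
\|\nabla_K^lB_\omega(Y,T;S)[\bH]\tau\|\leq C_l'\|S\|E^{1/2},\qquad l\geq0,
$$
where $C_0':=2\rho$, $C_l':=2\rho C_l+lC_{l-1}$, and $C_0:=1$. Apply this to a direct sum and use Lemma \ref{corner}. For any finite family of data we obtain
\begin{equation}\label{column}
\sum_i\|\nabla_{K^i}^lB_\omega(Y^i,T;S_i)[\bH^i]\tau\|^2\leq (C_l')^2\,\Big\|\sum_iS_i^*S_i\Big\|\,E.
\end{equation}
Put $\beta_0:=1$, and for $j\geq1$ choose $\beta_j>0$ such that $\beta_j(C_0'+\cdots+C_j')^2\leq\epsilon2^{-j}$.

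{\it Step 2. The convex conditions.} A {\it test of order $0$} is a triple $\gamma=(Y,\bH,\zeta)$, where $Y\in\Omega$, $\bH$ is a list of $k-1$ directions, and $\zeta$ is a vector. For such a test put
$$
X^\gamma:=Y,\qquad\xi_\gamma:=\zeta,\qquad\Lambda_\gamma\eta:=\eta(Y)[\bH]\zeta.
$$
A {\it test of order $j\geq1$} consists of $(Y,\bH,\zeta)$, a direction $K$, and nodes $t_0,\ldots,t_j$. We require that $Y+tK\in\Omega$ for $t$ in the convex hull of the nodes, and that
$$
X^\gamma:=Y\otimes I_{j+1}+K\otimes\Gamma\in\Omega,
$$
where $\Gamma$ is as in (c). For such a test put $\xi_\gamma:=\zeta\otimes e_j$, where $e_j$ is the last basis vector, and
$$
\Lambda_\gamma\eta:=g[t_0,\ldots,t_j],\qquad\text{where }g(t):=\eta(Y+tK)[\bH]\zeta.
$$
With a test $\gamma$ of order $j\geq0$ we associate the convex function
$$
\varphi_\gamma(\eta):=\beta_j\|\Lambda_\gamma\eta\|^2-(R^2+\epsilon)\langle w(X^\gamma)\xi_\gamma,\xi_\gamma\rangle.
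$$
Let $\cV_\Sigma$ be the set of free $(0,k-1)$-forms $\eta$ such that $\db_A\eta=\omega$ on $\Sigma$.

We verify the hypothesis of Lemma \ref{convex}. Given finitely many tests and a probability vector $(p_\gamma)$, put
$$
X:=\bigoplus_\gamma X^\gamma,\qquad\xi:=\bigoplus_\gamma\sqrt{p_\gamma}\,\xi_\gamma.
$$
Take the Cauchy datum of Proposition \ref{datum} for $\Sigma,X,\xi,\delta$. Then $\eta:=h\omega$ belongs to $\cV_\Sigma$. Use part (iii) of that proposition, with the given directions on the summands of order $0$ and zero directions on the others. This gives
\begin{equation}\label{zero}
\sum_{\gamma\text{ of order }0}p_\gamma\|\Lambda_\gamma\eta\|^2\leq R^2E.
\end{equation}

Next, fix $j\geq1$. For a test $\gamma$ of order $j$, let $S_{\gamma,l}$ be the divided difference of $t\mapsto S_\zeta(Y+tK)$ at $t_l,\ldots,t_j$. By (c), $S_{\xi_\gamma}(X^\gamma)$ is the column with entries $S_{\gamma,l}$. Hence the operators $\sqrt{p_\gamma}\,S_{\gamma,l}$ are distinct entries of the column $S_\xi(X)$, which is a contraction. Therefore
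$$
\sum_{\gamma\text{ of order }j}p_\gamma S_{\gamma,l}^*S_{\gamma,l}\leq I,\qquad 0\leq l\leq j.
$$
By \eqref{Ch}, (a), and (b),
$$
\Lambda_\gamma\eta=-\sum_{l=0}^j\frac1{l!}\int(\nabla_K^lB_\omega)\big(Y+(\theta_0t_0+\cdots+\theta_lt_l)K,\,T;\,S_{\gamma,l}\big)[\bH]\tau\,d\theta,
$$
where $d\theta$ is a probability measure independent of $\gamma$. We apply \eqref{column} for each fixed $l$ and $\theta$, and then Minkowski's inequality. The result is
\begin{equation}\label{orderj}
\sum_{\gamma\text{ of order }j}p_\gamma\beta_j\|\Lambda_\gamma\eta\|^2\leq\beta_j(C_0'+\cdots+C_j')^2E\leq\epsilon2^{-j}E.
\end{equation}
Adding \eqref{zero} and \eqref{orderj}, we obtain
$$
\sum_\gamma p_\gamma\varphi_\gamma(\eta)\leq(R^2+\epsilon)\big(E-\langle w(X)\xi,\xi\rangle\big)\leq(R^2+\epsilon)\delta.
$$
Since $\delta$ is arbitrary, Lemma \ref{convex} applies and gives a net $\eta_\nu$.

{\it Step 3. Passage to the limit.} By the tests of order $0$, the net is eventually bounded at each point. Passing to a universal subnet, we may assume that it converges pointwise. The limit $\eta$ satisfies \eqref{free} and $|\eta|^2\leq(R^2+\epsilon)w$.

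Fix $Y^0\in\Omega$ and $j\geq1$. The point $Y^0\otimes I_{j+1}$ lies in the open set $\Omega$. Hence all data with $Y$ near $Y^0$, $K$ small, $|t_l|\leq1$, and $\|\zeta\|\leq1$ are tests of order $j$, and $w(X^\gamma)$ is bounded for them. So there is a constant $C$ such that
\begin{equation}\label{dd}
\limsup_\nu\|\Lambda_\gamma\eta_\nu\|\leq C
\end{equation}
for all these tests. When the nodes are distinct, this bound passes to $\eta$.

For $j=1$, it shows that $\eta$ is locally Lipschitz. For general $j$, take equally spaced nodes and let the spacing tend to $0$. It follows that the distribution $\nabla_K^j\eta$ is bounded near $Y^0$, for every $K$. By polarization, all partial derivatives of order $j$ are locally bounded. Since $j$ is arbitrary, $\eta$ is smooth.

Finally, let $g_\nu$ and $g$ be the functions of Step 2 corresponding to $\eta_\nu$ and $\eta$. For the nodes $0,0,t$, inequality \eqref{dd} reads
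$$
\limsup_\nu\|g_\nu(t)-g_\nu(0)-tg_\nu'(0)\|\leq Ct^2.
$$
Divide by $|t|$ and let $t\to0$. Since $g_\nu\to g$ pointwise, we get $g_\nu'(0)\to g'(0)$. Thus the first derivatives of $\eta_\nu$ converge pointwise to those of $\eta$. At each point, $\db_A\eta_\nu=\omega$ eventually, and so $\db_A\eta=\omega$.
\end{proof}

We do not know whether the hypothesis on the derivatives of $\omega$, or the $\epsilon$, can be removed when $k\geq2$.

\section{Multi-Toeplitz operators and the $\partial\db$-equation}

In this section, we solve the inhomogeneous equation associated with free pluriharmonic functions and apply it to multi-Toeplitz operators. All coefficients are scalar.

A {\it free $(1,1)$-form} is a smooth map $\theta(X)[H,K]$, linear in $H$ and conjugate linear in $K$, which satisfies \eqref{free}. It is {\it closed} if the $2$-form $\Theta[H,K]:=\theta[H,K]-\theta[K,H]$ satisfies $d\Theta=0$. Let $\|\theta\|_\infty$ be the supremum of $\|\theta(X)[H,K]\|$ over $X\in\Omega$ and $\|H\|,\|K\|\leq1$. The {\it Levi form} of a smooth free function $u$ is $(\partial\db u)[H,K]:=D_H\bar D_Ku$. It is closed.

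\begin{theorem}\label{ddbar}
Let $\Omega$ be a bounded free open set which is hereditary or co-hereditary. Let $c\in\Omega_1$, and put $\rho:=\sup_\Omega\|X-cI\|$.
\begin{enumerate}
\item[(i)] For every bounded closed free $(1,1)$-form $\theta$, there is a smooth free function $u$ such that
$$
\partial\db u=\theta\qquad\text{and}\qquad\|u\|_\infty\leq2\rho R\,\|\theta\|_\infty.
$$
\item[(ii)] A smooth free function $G$ with $\partial\db G=0$ has the form $F_1+F_2^*$, where $F_1$ and $F_2$ are free holomorphic.
\end{enumerate}
\end{theorem}

For connected free sets, part (ii) is due to Pascoe \cite{Pa}.

\begin{proof}
Let $\Theta$ be any smooth form of positive degree which satisfies \eqref{free}, not necessarily of type $(0,k)$. For $S^*=-S$, let $j_S$ be the contraction with the vector field $[S,X]$. Extend $j_S$ to all $S$ by complex linearity. As in Lemma \ref{cartan}, Cartan's formula gives
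$$
[S,\Theta]=d\,j_S\Theta+j_S\,d\Theta.
$$
Regard a vector $\zeta\in\cH$ as an operator $\CC\to\cH$, and define
$$
\gamma(Y)[\bH]\zeta:=-(j_{\widehat\zeta}\,\Theta)(Y\oplus c)[\bH\oplus0](0\oplus1).
$$
The proof of Lemma \ref{corner} shows that the right-hand side lies in $\cH$ and that $\gamma$ satisfies \eqref{free}. Evaluate Cartan's formula for $S=\widehat\zeta$ at $Y\oplus c$, on directions of the form $H\oplus0$, and apply it to $0\oplus1$. If $d\Theta=0$, we obtain $d\gamma=\Theta$.

To prove (ii), take $\Theta=\partial G$, which is $d$-closed. Then $F_1:=\gamma$ is a smooth free function with $dF_1=\partial G$. Hence $F_1$ and $(G-F_1)^*$ are free holomorphic.

To prove (i), let $\Theta$ be the $2$-form associated with $\theta$. Then
$$
(j_S\Theta)[K]=\theta[SX-XS,K]-\theta[K,XS^*-S^*X].
$$
These two terms give the parts $\gamma^{0,1}$ and $\gamma^{1,0}$ of $\gamma$. For $X=Y\oplus c$ and $S=\widehat\zeta$, both inserted directions have norm at most $\rho\|\zeta\|$. Hence both parts have norm at most $\rho\|\theta\|_\infty$.

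Since $d\gamma$ has type $(1,1)$, the free $(0,1)$-forms $\gamma^{0,1}$ and $K\mapsto\gamma^{1,0}[K]^*$ are $\db$-closed. By Corollary \ref{sup}, they equal $\db u_1$ and $\db u_2$, with $\|u_i\|_\infty\leq\rho R\|\theta\|_\infty$. Then $\gamma=\db u_1+\partial u_2^*$. Applying $d$, we see that $u:=u_1-u_2^*$ is a solution.
\end{proof}

We recall some notions from \cite{Po1} and \cite{Po3}. Let $\FF_n^+$ be the free monoid on $g_1,\ldots,g_n$, and write $(1-q)^{-m}=\sum_\alpha b_\alpha Z_\alpha$. The universal model $W\in{\bf D}_q^m$ acts on the Fock space, with orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, by
$$
W_ie_\alpha=(b_\alpha/b_{g_i\alpha})^{1/2}e_{g_i\alpha}.
$$
A bounded operator $\psi$ is {\it weighted multi-Toeplitz} if and only if its matrix is that of $\varphi(W)$ for a formal series
\begin{equation}\label{symbol}
\varphi=\sum_\alpha c_\alpha Z_\alpha+\sum_{|\alpha|\geq1}d_\alpha Z_\alpha^*
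\end{equation}
(see \cite[Section 2]{Po3}). Those with all $d_\alpha=0$ form the Hardy algebra $F^\infty({\bf D}_q^m)$. For each $X\in\Omega_q^m$, the Berezin kernel $K_X$ is an isometry such that $K_XX_i^*=(W_i^*\otimes I)K_X$. The Berezin transform of $\psi$ is
$$
\widetilde\psi(X):=K_X^*(\psi\otimes I)K_X.
$$
It is multiplicative on $F^\infty({\bf D}_q^m)$. The next statement is a variant of \cite[Theorem 4.1]{Po3}, in which only matrices are used and pluriharmonicity is defined by the differential equation.

\begin{proposition}\label{berezin}
The map $\psi\mapsto\widetilde\psi$ is an isometry from the weighted multi-Toeplitz operators onto the bounded smooth free functions $G$ on $\Omega_q^m$ with $\partial\db G=0$. It carries $F^\infty({\bf D}_q^m)$ onto the bounded free holomorphic functions.
\end{proposition}

\begin{proof}
Let $\psi$ have the series \eqref{symbol}. Its Fej\'er means with respect to the unitaries $e_\alpha\mapsto z^{|\alpha|}e_\alpha$ have the form $p_1(W)+p_2(W)^*$, with $p_1,p_2$ polynomials. They are bounded by $\|\psi\|$ and converge strongly to $\psi$. Hence $\widetilde\psi$ is a bounded pointwise limit of a sequence of functions $p_1+p_2^*$. It is therefore a smooth free function with $\partial\db\widetilde\psi=0$, and $\|\widetilde\psi\|_\infty\leq\|\psi\|$. The coefficients $c_\alpha$ and $d_\alpha$ are bounded by $b_\alpha^{1/2}\|\psi\|$, which grows at most exponentially in $|\alpha|$. So $\widetilde\psi=\varphi$ near $0$.

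For the converse we use the following observation. If $Q$ and $(id-\Phi_{q,X})^j(Q)$, $1\leq j\leq m$, are positive definite, then $Q^{-1/2}XQ^{1/2}\in\Omega_q^m$. For $X\in\Omega_q^m$ and $0\leq t\leq1$, this applies to $tX$ and
$$
Q_t:=(id-\Phi_{q,tX})^{-m}(id-\Phi_{q,X})^m(I),
$$
because $\|\Phi_{q,tX}(I)\|<1$. It gives a path from $0$ to $X$. Thus every level of $\Omega_q^m$ is connected.

Now let $G$ be bounded, with $\partial\db G=0$, and write $G=F_1+F_2^*$ as in Theorem \ref{ddbar}. Near $0$, the functions $F_i$ are given by noncommutative power series \cite[Chapter 7]{KV}. This yields a series $\varphi$ as in \eqref{symbol}. A jointly nilpotent tuple is similar to arbitrarily small tuples, and the $F_i$ respect similarities. So $G(X)=\varphi(X)$ for all jointly nilpotent $X\in\Omega_q^m$.

Let $W^{(l)}$ be the compression of $W$ to the co-invariant subspace spanned by the $e_\alpha$ with $|\alpha|\leq l$. It is jointly nilpotent and belongs to ${\bf D}_q^m$. Apply the observation above with $Q=I+\epsilon(id-\Phi_{q,W^{(l)}})^{-m}(I)$, and let $\epsilon\to0$. We see that $W^{(l)}$ is a limit of jointly nilpotent points of $\Omega_q^m$, and so $\|\varphi(W^{(l)})\|\leq\|G\|_\infty$.

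The matrices $\varphi(W^{(l)})$ are the finite sections of $\varphi(W)$. Hence $\varphi(W)$ defines a weighted multi-Toeplitz operator $\psi$ with $\|\psi\|\leq\|G\|_\infty$. The real analytic functions $G$ and $\widetilde\psi$ agree near $0$, and therefore everywhere. Since the series $\varphi$ is determined by $G$, the map is isometric. Finally, $G$ is holomorphic if and only if all $d_\alpha$ vanish.
\end{proof}

\begin{corollary}\label{distance}
Let $v$ be a bounded smooth free function on $\Omega_q^m$. Then there are a weighted multi-Toeplitz operator $\psi$ and an element $F\in F^\infty({\bf D}_q^m)$ such that
$$
\|v-\widetilde\psi\|_\infty\leq2\,\|\partial\db v\|_\infty\qquad\text{and}\qquad\|v-\widetilde F\|_\infty\leq\|\db v\|_\infty.
$$
\end{corollary}

\begin{proof}
In each case we may assume that the right-hand side is finite. We have $\rho,R\leq1$ for $c=0$. Solve $\partial\db u=\partial\db v$ by Theorem \ref{ddbar}, or $\db u=\db v$ by Corollary \ref{sup}, and apply Proposition \ref{berezin} to $v-u$.
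\end{proof}

\section{Corona and Nehari theorems on regular domains}

The tools of Section 2 also settle two extremal problems for $F^\infty({\bf D}_q^m)$. Corona theorems with operator inequalities as hypotheses were proved by Popescu \cite{Po2} for $m=1$, and by Agler and McCarthy \cite{AM} and Ball, Marx, and Vinnikov \cite{BMV} for free polyhedra. Their proofs use commutant lifting or transfer function realizations. The argument below needs neither, and it covers all $m\geq1$.

\begin{theorem}\label{corona}
Let $\Omega$ be a bounded hereditary free open set. Let $F$ be a free holomorphic function with coefficients in $M_{s\times r}$ such that $FF^*\geq\delta^2I$ on $\Omega$, where $\delta>0$. Then there is a free holomorphic function $G$ such that $FG=I$ and $\|G\|_\infty\leq1/\delta$.
\end{theorem}

\begin{proof}
The smooth free function $v:=F^*(FF^*)^{-1}$ satisfies $Fv=I$ and $\|v\|_\infty\leq1/\delta$. Let $\cV_\Sigma$ be the set of $r\times s$ matrices $p$ of free polynomials such that $Fp=I$ on $\Sigma$. Given $X$ and $\xi$, take the Cauchy datum of Proposition \ref{datum} with $w=I$. For $Y\in\Sigma$ we have
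$$
F(Y)(\cC v)(Y)\zeta=S_\zeta(Y)F(T)v(T)\tau=\zeta,
$$
so $\cC v\in\cV_\Sigma$. Also $\|(\cC v)(X)\xi\|\leq\|\tau\|/\delta$, and $\|\tau\|$ can be taken arbitrarily close to $\|\xi\|$. Corollary \ref{select} gives a pointwise limit $G$ of polynomials with $FG=I$ and $\|G\|_\infty\leq1/\delta$. It is free holomorphic by Proposition \ref{regular}.
\end{proof}

Transposing this theorem and using Proposition \ref{berezin}, we obtain the nontrivial implication in the following result.

\begin{corollary}
Let $F_1,\ldots,F_r\in F^\infty({\bf D}_q^m)$ and $\delta>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_i\widetilde F_i(X)^*\widetilde F_i(X)\geq\delta^2I$ for every matrix tuple $X\in\Omega_q^m$.
\item[(ii)] There are $G_1,\ldots,G_r\in F^\infty({\bf D}_q^m)$ such that $\sum_iG_iF_i=I$ and $\sum_i\widetilde G_i\widetilde G_i^*\leq\delta^{-2}I$ on $\Omega_q^m$.
\end{enumerate}
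\end{corollary}

Our last result is a distance formula of Arveson type \cite{Ar}. It gives the exact norm of the smallest solution of $\db u=\db v$.

\begin{theorem}\label{nehari}
Let $\Omega$ be a hereditary or co-hereditary free open set, and let $v$ be a smooth free function with scalar coefficients. Then
$$
\min_{\db F=0}\|v-F\|_\infty=\sup\{\|(I-P_\cM)v(X)P_\cM\|:\ X\in\Omega,\ \cM\text{ invariant under }X\},
$$
where $F$ runs over the free holomorphic functions on $\Omega$.
\end{theorem}

\begin{proof}
Denote the supremum by $d$. Let $\cM$ be a nontrivial invariant subspace for $X$. Either the inclusion of $\cM$ or the projection onto $\cM^\perp$ intertwines $X$ with a point of $\Omega$. Hence $F(X)$ leaves $\cM$ invariant for every free holomorphic $F$, and so $\|v-F\|_\infty\geq d$.

Assume that $d<\infty$. Given $X$ and $\xi$, let $\cM$ be the invariant subspace generated by $\xi$. Choose a polynomial $p$ with $p(X)\xi=P_\cM v(X)\xi$. Then $\|(v-p)(X)\xi\|\leq d\|\xi\|$. Apply Corollary \ref{select} with $\cV_\Sigma:=v-\cP^1$ and $w:=d^2I$. We obtain a locally bounded pointwise limit $F$ of polynomials with $\|v-F\|_\infty\leq d$. It is free holomorphic by Proposition \ref{regular}.
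\end{proof}

Taking $v=G^*$ and using Proposition \ref{berezin}, we find which functions occur as the co-analytic parts of multi-Toeplitz operators.

\begin{corollary}
Let $G$ be a free holomorphic function on $\Omega_q^m$, not necessarily bounded. There is a weighted multi-Toeplitz operator $\psi$ such that $\|\psi\|\leq1$ and $\widetilde\psi-G^*$ is free holomorphic if and only if
$$
\|P_\cM G(X)(I-P_\cM)\|\leq1
$$
for every $X\in\Omega_q^m$ and every invariant subspace $\cM$ of $X$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AM} {\sc J.~Agler and J.E.~McCarthy}, Global holomorphic functions in several noncommuting variables, {\it Canad. J. Math.} {\bf 67} (2015), 241--285.

\bibitem{Ar} {\sc W.~Arveson}, Interpolation problems in nest algebras, {\it J. Funct. Anal.} {\bf 20} (1975), 208--233.

\bibitem{Au} {\sc M.L.~Augat}, Free potential functions, arXiv:2005.01850.

\bibitem{BMV} {\sc J.A.~Ball, G.~Marx, and V.~Vinnikov}, Interpolation and transfer-function realization for the noncommutative Schur--Agler class, arXiv:1602.00762.

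\bibitem{Be} {\sc B.~Berndtsson}, A smooth pseudoconvex domain in $\CC^2$ for which $L^\infty$-estimates for $\db$ do not hold, {\it Ark. Mat.} {\bf 31} (1993), 209--218.

\bibitem{dB} {\sc C.~de Boor}, Divided differences, {\it Surv. Approx. Theory} {\bf 1} (2005), 46--69.

\bibitem{Da} {\sc Y.~Dabrowski}, A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption, {\it J. Funct. Anal.} {\bf 258} (2010), 3662--3674.

\bibitem{FGH} {\sc K.~Fan, I.~Glicksberg, and A.J.~Hoffman}, Systems of inequalities involving convex functions, {\it Proc. Amer. Math. Soc.} {\bf 8} (1957), 617--622.

\bibitem{GL} {\sc H.~Grauert and I.~Lieb}, Das Ramirezsche Integral und die L\"osung der Gleichung $\db f=\alpha$ im Bereich der beschr\"ankten Formen, {\it Rice Univ. Studies} {\bf 56} (1970), 29--50.

\bibitem{GHV} {\sc J.M.~Greene, J.W.~Helton, and V.~Vinnikov}, Noncommutative plurisubharmonic polynomials, Part I: global assumptions, {\it J. Funct. Anal.} {\bf 261} (2011), 3390--3417.

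\bibitem{He} {\sc G.M.~Henkin}, Integral representation of functions in strictly pseudoconvex domains and applications to the $\db$-problem, {\it Mat. Sb.} {\bf 82} (1970), 300--308.

\bibitem{Ho} {\sc L.~H\"ormander}, $L^2$ estimates and existence theorems for the $\db$ operator, {\it Acta Math.} {\bf 113} (1965), 89--152.

\bibitem{HK} {\sc S.~ter Horst and E.M.~Klem}, Cauchy--Riemann equations for free noncommutative functions, arXiv:1906.09014.

\bibitem{KSV} {\sc D.~Kaliuzhnyi-Verbovetskyi, L.~Stevenson, and V.~Vinnikov}, Integrability of free noncommutative functions, arXiv:2005.09362.

\bibitem{KV} {\sc D.S.~Kaliuzhnyi-Verbovetskyi and V.~Vinnikov}, {\it Foundations of free noncommutative function theory}, Mathematical Surveys and Monographs {\bf 199}, Amer. Math. Soc., Providence, 2014.

\bibitem{KM} {\sc J.-L.~Koszul and B.~Malgrange}, Sur certaines structures fibr\'ees complexes, {\it Arch. Math.} {\bf 9} (1958), 102--109.

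\bibitem{MS} {\sc T.~Mai and R.~Speicher}, A note on the free and cyclic differential calculus, arXiv:1910.07570.

\bibitem{Pa} {\sc J.E.~Pascoe}, Noncommutative free universal monodromy, pluriharmonic conjugates, and plurisubharmonicity, arXiv:2002.07801.

\bibitem{Po1} {\sc G.~Popescu}, Noncommutative Berezin transforms and multivariable operator model theory, {\it J. Funct. Anal.} {\bf 254} (2008), 1003--1057.

\bibitem{Po2} {\sc G.~Popescu}, Operator theory on noncommutative domains, {\it Mem. Amer. Math. Soc.} {\bf 205} (2010), no. 964.

\bibitem{Po3} {\sc G.~Popescu}, Multi-Toeplitz operators and free pluriharmonic functions, arXiv preprint, December 2018.

\bibitem{Si} {\sc N.~Sibony}, Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\db u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee, {\it Invent. Math.} {\bf 62} (1980), 235--242.

\end{thebibliography}
\end{document}
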